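\documentclass[11pt, a4paper, fleqn]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dotcup}{\mathbin{\dot{\cup}}}
\newcommand{\dotsub}{\mathbin{\dot{\setminus}}}
\newcommand{\FF}{\mathbb{F}}

\title{A Short Proof that the Non-Cancelling Intersections Conjecture Fails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilhelm proved that there is a finite lattice on which the toggle game cannot be won, so that the Non-Cancelling Intersections (NCI) conjecture fails for left-linear trees. He then extended the result to arbitrary trees. Both proofs are probabilistic, and the simpler one uses a lattice with more than $10^{15}$ elements. We give a short deterministic proof of both results. The lattice consists of the intersections of closed neighbourhoods in a graph without cycles of length three or four, and the proof needs one linear identity and one double count. The incidence graph of the plane $\FF_{11}^2$ gives an explicit counterexample with $1960$ elements, and the Hoffman--Singleton graph gives one with $277$.
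\end{abstract}

\section{Introduction}\label{sec:introduction}

When equal terms are collected in the inclusion--exclusion formula for a union of sets, some intersections may receive the coefficient zero. The others are called \emph{non-cancelling}. The NCI conjecture of Amarilli, Monet and Suciu~\cite{ams} says that the union itself can be obtained from the non-cancelling intersections by repeatedly uniting two disjoint sets or removing a subset from a set. They also proposed a stronger form in which the expression tree is \emph{left-linear}, so that one intersection is added or removed at a time. This form amounts to the claim that a certain solitaire game, the \emph{toggle game}, can be won on every finite lattice; see~\cite{amarilli,wilhelmLeft}.

Wilhelm~\cite[Corollary~7.4]{wilhelmLeft} disproved that claim. His lattice is built from the plane $\FF_p^2$ and a random set of marked points on each line. The analysis uses the complex Szemer\'edi--Trotter theorem, the Erd\H{o}s--Beck theorem and the Nullstellensatz. In a second paper~\cite{wilhelmFull} he refuted the conjecture for arbitrary trees, a result which, as reported there, Walz obtained independently. That paper also contains the simplest earlier proof we know for left-linear trees. It keeps the marked lattice, counts by Cauchy--Schwarz the lines that meet a given set in few points, and finds a suitable marking by a first-moment estimate. It takes $p\ge10^5$, so the lattice has more than $10^{15}$ elements, and the marking is not exhibited.

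Here we use a different lattice, for which neither markings nor probability are needed. Take a graph without cycles of length three or four, and order its single vertices, its edges and its closed neighbourhoods by inclusion. With a top and a bottom added, this is a lattice in which the single vertices have M\"obius value zero. Each state of the game determines a cut of the graph, and a linear identity shows that this cut has at most as many edges as the graph has vertices. A winning play must pass through a cut with many vertices on both sides. In the incidence graph of a plane such a cut has too many edges, simply because any two points are joined by a line. The whole proof is contained in Sections~\ref{sec:lattices} and~\ref{sec:main}. It relies on no cited result and covers arbitrary trees as well. It also provides the explicit counterexample asked for in~\cite[Section~9]{wilhelmLeft}.

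Several ideas come from earlier work. The principle that an element of M\"obius value zero constrains the elements above it is Wilhelm's, and so is the use of a finite plane~\cite{wilhelmLeft}. For arbitrary trees we follow~\cite{wilhelmFull} in using the linearity of indicator functions, as Walz also does, and in excluding a range of sizes too wide to be crossed by one disjoint union. Bounding a cut from below by counting the paths through it is a standard method; see for example~\cite{leighton}. Lattices of intersections of open neighbourhoods appear, for another purpose, in~\cite{pouzetZaguia}. What is new here is the choice of lattice and the bound on cuts in Lemma~\ref{lem:cut}. In the terminology of~\cite{wilhelmLeft}, our elements of M\"obius value zero block nothing, so the blocking-gadget lemma behind the earlier proofs gives no information about them.

\section{Preliminaries}\label{sec:preliminaries}

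\paragraph{Lattices and the M\"obius function}
All lattices are finite. We write $\top$ and $\bot$ for the greatest and the least element of a lattice $P$. A finite family of sets that is closed under intersection and has a greatest member is a lattice under inclusion: the meet is the intersection, and the join is the intersection of all common upper bounds. The M\"obius function of $P$ is given by
\[
  \mu(\top)=1, \qquad \mu(x)=-\sum_{y>x}\mu(y) \quad\text{for } x\ne\top .
\]
For $x\ne\top$ we put $S_x:=\{y\in P: y\le x\}$, and we put $S_\top:=P\setminus\{\top\}$.

\paragraph{Graphs and cuts}
Graphs $G=(V,E)$ are finite, nonempty and simple, and an edge is a two-element subset of $V$. The \emph{closed neighbourhood} $N[v]$ consists of the vertex $v$ and its neighbours. For $R\subseteq V$, the \emph{cut} $\partial R$ is the set of edges with exactly one end in $R$. We speak of \emph{vertices} of a graph and of \emph{elements} of a lattice.

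\section{The Toggle Game}\label{sec:game}

We recall the game from~\cite[Section~3]{wilhelmLeft}.

\begin{definition}\label{def:game}
A \emph{state} of the toggle game on a lattice $P$ is a set $T\subseteq P\setminus\{\top\}$. A move picks an element $x\ne\top$ with $\mu(x)\ne0$ such that $S_x$ is disjoint from $T$ or contained in $T$. In the first case $S_x$ is added to $T$, and in the second it is removed. The game \emph{can be won} if some sequence of moves leads from the empty state to $S_\top$.
\end{definition}

\subsection{Connection to the dot-algebra}\label{sec:dot}

Write $A\dotcup B$ for $A\cup B$ when $A\cap B=\emptyset$, and $A\dotsub B$ for $A\setminus B$ when $B\subseteq A$. In all other cases these operations are undefined.

\begin{definition}\label{def:constructible}
The \emph{generators} of a lattice $P$ are the empty set and the sets $S_x$ with $x\ne\top$ and $\mu(x)\ne0$. A subset of $P$ is \emph{constructible} if it is the value of an expression formed from generators by $\dotcup$ and $\dotsub$.
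\end{definition}

An expression is left-linear if the right operand of each operation is a generator. Evaluating such an expression step by step, and skipping empty generators, is the same as playing the toggle game. In particular every reachable state is constructible.

Suppose that $P\setminus\{\top\}$ has at least two maximal elements, as will be the case below. The family $\mathcal F=\{S_x:x\ne\top\}$ then does not contain its union $S_\top$, so it is non-trivial in the sense of~\cite{ams}. Since $S_x\cap S_y=S_{x\wedge y}$, the map $x\mapsto S_x$ is an isomorphism from $P$ to the intersection lattice of $\mathcal F$. The non-cancelling intersections of $\mathcal F$ are therefore the nonempty generators, and the constructible sets form their \emph{dot-algebra} \cite[Definition~3.2]{ams}. For this family the NCI conjecture says that $S_\top$ is constructible, and its left-linear form says that the toggle game on $P$ can be won.

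\section{Lattices from Graphs}\label{sec:lattices}

In this section $G=(V,E)$ is a graph of minimum degree at least $2$ with no cycle of length $3$ or $4$. For distinct vertices $u,v$, the absence of these cycles gives
\begin{equation}\label{eq:neighbourhoods}
\begin{aligned}
  &N[u]\cap N[v]=\{u,v\} &&\text{if $u$ and $v$ are adjacent,}\\
  &|N[u]\cap N[v]|\le1   &&\text{otherwise.}
\end{aligned}
\end{equation}
Each closed neighbourhood has at least three vertices. So no closed neighbourhood contains another, and none equals $V$.

\subsection{The Lattice \texorpdfstring{$P_G$}{PG}}

Let $P_G$ consist of the following subsets of $V$, ordered by inclusion:
\begin{itemize}
  \item the set $\top=V$;
  \item the closed neighbourhoods $N[v]$ for $v\in V$;
  \item the edges $e\in E$;
  \item the singletons $\{v\}$ for $v\in V$;
  \item the empty set $\bot$.
\end{itemize}
Thus $P_G$ has $2|V|+|E|+2$ elements.

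\begin{lemma}\label{lem:lattice}
$P_G$ is a lattice, and $\mu(\{v\})=0$ for every $v\in V$.
\end{lemma}

\begin{proof}
All subsets of an edge belong to $P_G$. Together with \eqref{eq:neighbourhoods} this shows that $P_G$ is closed under intersection, so it is a lattice.

Only $\top$ lies above $N[v]$, so $\mu(N[v])=-1$. As $G$ has no triangle, the elements above an edge $\{u,v\}$ are $\top$, $N[u]$ and $N[v]$, so $\mu(\{u,v\})=1$. If $v$ has degree $d$, the elements above $\{v\}$ are $\top$, the $d+1$ sets $N[u]$ with $u\in N[v]$, and the $d$ edges at $v$. Hence $\mu(\{v\})=-(1-(d+1)+d)=0$.
\end{proof}

\subsection{From States to Cuts}

To a set $T\subseteq P_G$ we associate the set of vertices
\[
  R(T):=\{\,v\in V: N[v]\in T\,\}.
\]
Because no singleton can be picked, the cut defined by $R(T)$ stays small.

\begin{lemma}\label{lem:cut}
If $T\subseteq P_G$ is constructible, then $|\partial R(T)|\le|V|$.
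\end{lemma}

\begin{proof}
Let $f\colon P_G\to\{0,1\}$ be the indicator function of $T$.

\emph{Step 1: a linear identity.} We claim that for every vertex $v$,
\begin{equation}\label{eq:identity}
  \sum_{e\in E,\ v\in e}\bigl(f(e)-f(N[v])\bigr)\;=\;f(\{v\})-f(N[v]).
\end{equation}
Both sides are linear in $f$, and the operations $\dotcup$ and $\dotsub$ add and subtract indicator functions. So it suffices to check \eqref{eq:identity} for a generator $T=S_x$. Here $f(y)=1$ means $y\subseteq x$, and $x$ is neither $\top$ nor, by Lemma~\ref{lem:lattice}, a singleton.
\begin{itemize}
  \item If $v\notin x$, every value of $f$ in \eqref{eq:identity} is $0$, and both sides vanish.
  \item If $x=N[v]$, every value of $f$ in \eqref{eq:identity} is $1$, and both sides vanish.
  \item Otherwise $x=\{u,v\}$ or $x=N[u]$ for a neighbour $u$ of $v$, so $x\cap N[v]=\{u,v\}$. Then $f(N[v])=0$, $f(\{v\})=1$, and $f(e)=1$ for exactly one edge $e$ at $v$. Both sides equal $1$.
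\end{itemize}

\emph{Step 2: each vertex accounts for at most one edge of the cut.} Say that an edge $e$ \emph{disagrees} with its end $v$ if $f(e)\ne f(N[v])$. The edges that disagree with $v$ give the nonzero terms of the sum in \eqref{eq:identity}. These terms all equal $1$ if $f(N[v])=0$, and they all equal $-1$ if $f(N[v])=1$. The right-hand side has absolute value at most $1$, so at most one edge disagrees with $v$.

An edge $\{u,v\}\in\partial R(T)$ has $f(N[u])\ne f(N[v])$, and therefore disagrees with one of its ends. Hence there are at most $|V|$ such edges.
\end{proof}

\section{The Main Argument}\label{sec:main}

Let $G$ be the incidence graph of the affine plane $\FF_{11}^2$. Its $253$ vertices are the $121$ points and the $132$ lines, and each line is adjacent to its $11$ points. Each point lies on $12$ lines. The graph is bipartite, so it has no triangle, and it has no cycle of length $4$ because two points lie on only one line. Thus Section~\ref{sec:lattices} applies, and $P_G$ has $2\cdot253+132\cdot11+2=1960$ elements.

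For $T\subseteq P_G$ let $t(T)$ be the number of points of the plane that belong to $R(T)$.

\begin{proposition}\label{prop:main}
Every constructible set $T\subseteq P_G$ satisfies $t(T)\le30$.
\end{proposition}

\begin{proof}
\emph{Step 1: the values $31,\dots,60$ do not occur.} Let $T$ be constructible, and write $R=R(T)$ and $t=t(T)$. There are $t(121-t)$ pairs of points $a\in R$, $b\notin R$. If $\ell$ is the line through such a pair, then one of the edges $\{a,\ell\}$ and $\{b,\ell\}$ lies in $\partial R$. A given edge $\{q,\ell\}$ arises from at most $10$ pairs, since the pair must consist of $q$ and another point of $\ell$. By Lemma~\ref{lem:cut},
\[
  t(121-t)\;\le\;10\,|\partial R|\;\le\;2530 .
\]
For $31\le t\le60$ the left-hand side would be at least $31\cdot90=2790$.

\emph{Step 2: induction on the expression.} A generator contains at most one closed neighbourhood, so it has $t\le1$. Let $T$ be $A\dotcup B$ or $A\dotsub B$, where $A$ and $B$ are constructible and $t(A),t(B)\le30$. Then $T\subseteq A\cup B$, so $t(T)\le60$, and Step~1 gives $t(T)\le30$.
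\end{proof}

\begin{corollary}\label{cor:main}
The toggle game cannot be won on the $1960$-element lattice $P_G$. The NCI conjecture is false, both for left-linear trees and for arbitrary trees.
\end{corollary}

\begin{proof}
We have $t(S_\top)=121$, so $S_\top$ is not constructible by Proposition~\ref{prop:main}. All the assertions now follow from Section~\ref{sec:dot}.
\end{proof}

\section{How small can the lattice be?}\label{sec:size}

The proof is complete at this point. A smaller example is available if we quote one classical fact: there is a $7$-regular graph $H$ on $50$ vertices with no cycle of length $3$ or $4$, the Hoffman--Singleton graph~\cite{hoffmanSingleton}. It has $175$ edges, so $P_H$ has $2\cdot50+175+2=277$ elements.

\begin{theorem}\label{thm:small}
In the $277$-element lattice $P_H$ the set $S_\top$ is not constructible. In particular the toggle game on $P_H$ cannot be won.
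\end{theorem}

\begin{proof}
The $1+7+7\cdot6=50$ paths of length at most $2$ that start at a given vertex have distinct ends, since $H$ has no cycle of length $3$ or $4$. So any two distinct vertices are joined by exactly one such path.

Let $T$ be constructible, put $R=R(T)$ and $r=|R|$, and let $k_v$ be the number of edges of $\partial R$ at the vertex $v$. A path of length at most $2$ joins $R$ to its complement if and only if exactly one of its edges lies in $\partial R$. We count those of length $2$ by their middle vertex. Using $k(7-k)=3k+4-(k-2)^2$, then $\sum_v k_v=2|\partial R|$, and finally Lemma~\ref{lem:cut}, we get
\begin{align*}
  r(50-r)&\;=\;|\partial R|+\sum_{v}k_v(7-k_v)\\
         &\;\le\;|\partial R|+\sum_{v}(3k_v+4)\;=\;7\,|\partial R|+200\;\le\;550 .
\end{align*}
For $17\le r\le32$ the left-hand side would be at least $17\cdot33=561$, so these values do not occur. The induction in Step~2 of Proposition~\ref{prop:main} now gives $|R(T)|\le16$ for every constructible $T$, whereas $|R(S_\top)|=50$.
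\end{proof}

\section{Open Problems}

We have no reason to think that $277$ is optimal, and the argument leaves two questions unanswered.
\begin{enumerate}
  \item \textbf{The smallest counterexample.} What is the least size of a lattice on which the toggle game cannot be won? Lower bounds were already asked for in~\cite{wilhelmLeft}.
  \item \textbf{Left-linear and arbitrary trees.} Is there a graph $G$ as in Section~\ref{sec:lattices} for which $S_\top$ is constructible in $P_G$, although the toggle game on $P_G$ cannot be won?
\end{enumerate}

\section*{Use of AI}
This note, including its proofs, was produced by Claude (Anthropic). No step depends on a computer search.

\end{document}
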